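\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Bounded exponential sums on sets of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:\N\to\C$, and for real $\alpha$ let
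\[
S_f(x,\alpha)=\sum_{n\le x}f(n)e^{2\pi in\alpha}.
\]
We prove that if $f$ takes finitely many values and $S_f(x,\alpha)$ is bounded in $x$ for each $\alpha$ in a set of positive measure, then $f$ is eventually periodic. This settles a conjecture of Pilatte, which arose from work of Fregoli and was known for multiplicative $f$. The result is uniform in $f$, and a one-sided bound on the real part of $S_f$ already forces eventual periodicity.

We also give a necessary and sufficient condition for a unimodular multiplicative function, possibly with infinitely many values, to have bounded sums on a set of positive measure. This sharpens a necessary condition of Bazin, Pylaiev, and Tyrrell.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$ and $e(\alpha)=\exp(2\pi i\alpha)$. To a function $f:\N\to\C$ we attach the exponential sums
\[
S_f(x,\alpha)=\sum_{n\le x}f(n)e(n\alpha)
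\]
and the \emph{boundedness set}
\[
\fB(f)=\Big\{\alpha\in\T:\ \sup_x|S_f(x,\alpha)|<\infty\Big\}.
\]
Periodicity makes this set large. If $|f|\le B$, and if $f(n+q)=f(n)$ for all but $K$ values of $n$, then multiplication by $1-e(q\alpha)$ shows that
\begin{equation}\label{eq:periodic}
|S_f(x,\alpha)|\le \frac{B(q+K)}{2\|q\alpha\|},
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. Thus $\fB(f)$ omits only finitely many points when $f$ is eventually periodic.

For $f$ with finitely many values, converses go back to Szeg\H{o} \cite{Sz}. He proved that $f$ is eventually periodic if $\sum f(n)z^n$ continues analytically across an arc of the unit circle. Duffin and Schaeffer \cite{DS45} needed only boundedness in a sector, and Breuer and Simon \cite{BS} only bounded integral means over an arc; see also Helson \cite{He}. Answering a question of A'Campo, Fregoli \cite{Fr} deduced from \cite{DS45} that a set $A\subset\N$ is finite or cofinite if $\fB(\one_A)$ contains an interval and every nonzero rational point of $\T$. He also constructed sets $A$, not eventually periodic, for which $\fB(\one_A)$ has Hausdorff dimension $1$.

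Sets of positive measure lie between these two results. Pilatte conjectured that a function $f:\N\to\{0,1\}$ whose sums are uniformly bounded on such a set is eventually periodic. The conjecture is recorded by Bazin, Pylaiev, and Tyrrell \cite[Conj.~1.8]{BPT}, who prove it for multiplicative $f$. We prove it in general.

\begin{theorem}\label{thm:main}
Suppose that $f:\N\to\C$ takes finitely many values. Then $\fB(f)$ has positive measure if and only if $f$ is eventually periodic.
\end{theorem}

If $f$ has eventual period $q$ and its sums are bounded at $a/q$ for $0<a<q$, then finite Fourier inversion shows that $f$ is eventually constant. Hence the interval in Fregoli's theorem may be replaced by any set of positive measure.

\begin{corollary}
If $\fB(\one_A)$ has positive measure and contains every nonzero rational point of $\T$, then $A$ is finite or cofinite.
\end{corollary}

Theorem \ref{thm:main} follows from our main result, which is a uniform converse to \eqref{eq:periodic}. It has content even for finitely supported $f$.

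\begin{theorem}\label{thm:uniform}
Let $E\subset\T$ have positive measure, let $V\subset\C$ be finite, and let $M>0$. There are $q,K\in\N$, depending only on $E$, $V$, and $M$, with the following property. If $f:\N\to V$ satisfies
\begin{equation}\label{eq:hyp}
|S_f(x,\alpha)|\le M\qquad(x\ge1,\ \alpha\in E),
\end{equation}
then $f(n+q)=f(n)$ for all but at most $K$ values of $n$.
\end{theorem}

The period cannot be bounded in terms of $V$, $M$, and the measure of $E$ alone. Indeed, for every $d$ the indicator function of $d\N$ satisfies \eqref{eq:hyp} with $M=2$ on a set of measure $\frac12$.

\subsection{The special case of cosine and sine sums}
Together with two known theorems on general trigonometric series, Theorem \ref{thm:main} forces unbounded oscillation in both directions.

\begin{theorem}\label{thm:onesided}
Suppose that $f:\N\to\C$ takes finitely many values and is not eventually periodic. For almost all $\alpha$ one has
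\[
\liminf_{x\to\infty}\Re S_f(x,\alpha)=-\infty\qquad\text{and}\qquad\limsup_{x\to\infty}\Re S_f(x,\alpha)=+\infty.
\]
\end{theorem}

In particular, let $A\subset\N$ be any set that is not eventually periodic. Then for almost all $\alpha$ the partial sums of $\sum_{n\in A}\cos2\pi n\alpha$, and those of $\sum_{n\in A}\sin2\pi n\alpha$, are bounded neither above nor below.

\subsection{A result on multiplicative functions}
Now let $f$ be multiplicative, possibly with infinitely many values, and suppose that
\begin{equation}\label{eq:class}
|f(n)|\in\{0,1\}\quad(n\in\N)\qquad\text{and}\qquad\sum_{p:\,f(p)=0}\frac1p<\infty.
\end{equation}
Bazin, Pylaiev, and Tyrrell obtained the following necessary condition.

\begin{theorem}[{\cite[Thm.~1.3]{BPT}}]\label{thm:BPT}
If $f$ is multiplicative and satisfies \eqref{eq:class}, and if $\fB(f)$ has positive measure, then there are a Dirichlet character $\chi$ and $t\in\R$ such that
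\[
\sum_p\sum_{k\ge1}\big|f(p^k)-f(p^{k-1})\chi(p)p^{it}\big|<\infty.
\]
\end{theorem}

The exact condition involves an extra logarithm. Let $\log^+u=\max\{0,\log u\}$ and
\[
\Lambda(u)=u\big(1+\log^+(1/u)\big)\quad(u>0),\qquad\Lambda(0)=0.
\]

\begin{theorem}\label{thm:mult}
For multiplicative $f$ satisfying \eqref{eq:class}, the following are equivalent.
\begin{enumerate}
\item[(i)] The set $\fB(f)$ has positive measure.
\item[(ii)] The set $\fB(f)$ has full measure.
\item[(iii)] There are a Dirichlet character $\chi$ and $t\in\R$ such that
\[
\sum_p\sum_{k\ge1}\Lambda\Big(\big|f(p^k)-f(p^{k-1})\chi(p)p^{it}\big|\Big)<\infty.
\]
\end{enumerate}
\end{theorem}

For example, let $p_j$ be the $j$th prime and put $f(p_j^k)=e\big(j^{-1}(\log 2j)^{-b}\big)$ for all $k\ge1$. The conclusion of Theorem \ref{thm:BPT} holds as soon as $b>1$, but $\fB(f)$ is null for $1<b\le2$ and has full measure for $b>2$.

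\section{Notation and preliminaries}

The letter $p$ denotes a prime, and $|E|$ is the Lebesgue measure of $E\subset\T$. We put $f(n)=0$ for $n\le0$, so that $S_f(x,\alpha)=0$ for $x<1$. Constants implied by $\ll$ and $O(\cdot)$ are absolute. For $d\in\N$ we write $\one_d$ for the indicator function of the multiples of $d$.

The function $\Lambda$ is increasing and subadditive, and its definition gives
\begin{equation}\label{eq:Lambda}
\Lambda(uv)\le\Lambda(u)\Lambda(v)\qquad\text{and}\qquad\Lambda(uv)\le u\Lambda(v)+v\Lambda(u).
\end{equation}
For $d\in\N$ and $u\ge0$, direct integration gives
\begin{equation}\label{eq:int}
\int_\T\min\Big\{1,\frac{u}{\|d\alpha\|}\Big\}\,d\alpha\le\Lambda(2u)\le2\Lambda(u).
\end{equation}

We need the following theorems of Carath\'eodory and of F.\ and M.\ Riesz.

\begin{lemma}[{\cite[Thms.~2.6 and 6.8]{Po}}]\label{lem:Riesz}
Let $\psi$ map the open unit disc conformally onto the interior of a rectifiable Jordan curve. Then $\psi$ extends to a homeomorphism of the closures. A Borel subset of the unit circle has length zero if and only if its image under $\psi$ has length zero.
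\end{lemma}

\subsection*{Structure}
In section \ref{sec:saw} we prove two estimates for polynomials whose partial sums are bounded on $E$. In section \ref{sec:rec} we apply one to the values of $f$ from $n$ onward and the other to the values before $n$. This gives an approximate linear recurrence for $f$, and with it Theorems \ref{thm:main} and \ref{thm:uniform}. Theorem \ref{thm:onesided} is proved in section \ref{sec:one}. Sections \ref{sec:lp} and \ref{sec:mult} prove Theorem \ref{thm:mult}, and they are independent of sections \ref{sec:saw}--\ref{sec:one}. The appendix contains two elementary inequalities used in section \ref{sec:lp}.

\subsection*{A comment on methods and scope}
The passage from an approximate recurrence to periodicity is Szeg\H{o}'s. The domain of section \ref{sec:saw} is the classical one of Luzin and Privalov, and Lemma \ref{lem:future} is a form of the Carleman formula of Goluzin and Krylov \cite{GK}. The comparison of past and future values on a set of positive measure follows the pattern of the theorems of Kotani \cite{Kot} and Remling \cite{Re} on Jacobi matrices, whose connection with Szeg\H{o}'s theorem is developed in \cite{BS}.

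We give no explicit values for $q$ and $K$. No rate of growth can be added to Theorem \ref{thm:main}, since $f$ may be the indicator function of an arbitrarily sparse infinite set.

\section{The sawtooth domain}\label{sec:saw}

In this section $E\subset\T$ is compact and $|E|>0$. For a polynomial $P(z)=\sum_{j\ge0}b_jz^j$ let
\[
\|P\|_E=\max_{k\ge0}\ \max_{\alpha\in E}\Big|\sum_{j=0}^kb_je(j\alpha)\Big|.
\]
Let $d_E(\alpha)=\min_{\beta\in E}\|\alpha-\beta\|$, and define
\[
\Omega=\{\rho e(\alpha):\ \alpha\in\T,\ 0\le\rho<1-d_E(\alpha)\}.
\]

\begin{lemma}\label{lem:abel}
For every polynomial $P$ and every $z\in\overline\Omega$ one has $|P(z)|\le8\|P\|_E$.
\end{lemma}

\begin{proof}
By continuity we may assume that $z=\rho e(\alpha)\in\Omega$. Choose $\beta\in E$ with $\|\alpha-\beta\|<1-\rho$, and let $w=\rho e(\alpha-\beta)$. Then $|1-w|\le(1+2\pi)(1-\rho)$. Summation by parts gives
\[
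P(z)=(1-w)\sum_{k=0}^\infty w^k\sum_{j=0}^kb_je(j\beta),
\]
so that $|P(z)|\le(1+2\pi)\|P\|_E$.
\end{proof}

The function $d_E$ is Lipschitz and takes values in $[0,\frac12]$. Hence $\Omega$ is the interior of the rectifiable Jordan curve $\alpha\mapsto(1-d_E(\alpha))e(\alpha)$, which meets the unit circle exactly in $e(E)$. Let $\psi$ map the unit disc conformally onto $\Omega$ with $\psi(0)=0$, extend it as in Lemma \ref{lem:Riesz}, and put
\[
E'=\{\theta\in\T:\ \psi(e(\theta))\in e(E)\}.
\]
By that lemma, $\psi$ induces a homeomorphism from $E'$ to $E$ that preserves null sets in both directions. In particular $|E'|>0$. By the Radon--Nikodym theorem there is a bijection $\varphi\mapsto\tilde\varphi$ from $L^1(E)$ to $L^1(E')$ such that
\begin{equation}\label{eq:change}
\int_EG(e(\alpha))\varphi(\alpha)\,d\alpha=\int_{E'}G\big(\psi(e(\theta))\big)\tilde\varphi(\theta)\,d\theta
\end{equation}
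for all continuous $G:\C\to\C$.

Our first estimate recovers the constant term of $P$ from its values on $e(E)$.

\begin{lemma}\label{lem:future}
For each $\delta>0$ there is $\varphi\in L^\infty(E)$ such that, for all polynomials $P$,
\[
\Big|P(0)-\int_EP(e(\alpha))\varphi(\alpha)\,d\alpha\Big|\le\delta\|P\|_E.
\]
\end{lemma}

\begin{proof}
Let $\kappa=|E'|$, choose $\lambda>0$ with $8e^{-\lambda\kappa}\le\delta/2$, and define
\[
W(w)=\exp\Big(\lambda\int_\T\frac{e(\theta)+w}{e(\theta)-w}\big(\one_{E'}(\theta)-\kappa\big)\,d\theta\Big)\qquad(|w|<1).
\]
This function is bounded and holomorphic, and $W(0)=1$. Its boundary values have modulus $e^{-\lambda\kappa}$ for almost all $\theta\notin E'$. The mean value property gives
\[
P(0)=\int_\T P\big(\psi(e(\theta))\big)W(e(\theta))\,d\theta.
\]
By Lemma \ref{lem:abel}, the integral over $\T\setminus E'$ has modulus at most $\frac\delta2\|P\|_E$. By \eqref{eq:change}, the integral over $E'$ equals $\int_EP(e(\alpha))\varphi_0(\alpha)\,d\alpha$ for some $\varphi_0\in L^1(E)$ independent of $P$. Since $|P|\le\|P\|_E$ on $e(E)$, any bounded $\varphi$ with $\|\varphi-\varphi_0\|_1\le\delta/2$ has the required property.
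\end{proof}

Our second estimate is a Riemann--Lebesgue lemma that is uniform in $P$.

\begin{lemma}\label{lem:past}
For each $\varphi\in L^1(E)$ and $\delta>0$ there is $H\in\N$ such that, for all polynomials $P$ divisible by $z^{H+1}$,
\[
\Big|\int_E\overline{P(e(\alpha))}\,\varphi(\alpha)\,d\alpha\Big|\le\delta\|P\|_E.
\]
\end{lemma}

\begin{proof}
Extend $\tilde\varphi$ by zero to $\T$. Choose a trigonometric polynomial $T$ with $\|\tilde\varphi-T\|_1\le\delta/8$, and choose $H\in\N$ so that the frequencies of $T$ lie in $[-H,H]$. The function $P\circ\psi$ is holomorphic in the disc, continuous on its closure, and divisible by $w^{H+1}$. Its boundary function is therefore orthogonal to $T$, and \eqref{eq:change} gives
\[
\int_E\overline{P(e(\alpha))}\,\varphi(\alpha)\,d\alpha=\int_\T\overline{P\big(\psi(e(\theta))\big)}\,\big(\tilde\varphi(\theta)-T(\theta)\big)\,d\theta.
\]
Lemma \ref{lem:abel} completes the proof.
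\end{proof}

\section{The approximate recurrence}\label{sec:rec}

The next proposition places no restriction on the values of $f$.

\begin{proposition}\label{prop:rec}
Let $E\subset\T$ have positive measure, and let $M,\eps>0$. There are $H,K_0\in\N$ and $c_1,\ldots,c_H\in\C$, depending only on $E$, $M$, and $\eps$, such that every $f:\N\to\C$ satisfying \eqref{eq:hyp} also satisfies
\begin{equation}\label{eq:rec}
\Big|f(n)-\sum_{j=1}^Hc_jf(n-j)\Big|\le\eps
\end{equation}
for all but at most $K_0$ values of $n\in\N$.
\end{proposition}

\begin{proof}
The bound \eqref{eq:hyp} extends to the closure of $E$, so we may assume that $E$ is compact. Let $\delta=\eps/(8M)$. Take $\varphi$ from Lemma \ref{lem:future}, then take $H$ from Lemma \ref{lem:past}, and put
\[
c_j=-\int_Ee(-j\alpha)\varphi(\alpha)\,d\alpha\qquad(1\le j\le H).
\]
None of these choices involves $f$.

The functions $S_f(N,\cdot)$ have norm at most $M$ in $L^2(E)$. Along some sequence $N\to\infty$ they therefore converge weakly to a function $F$ with $\|F\|_2\le M$. Let
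\[
R(n)=\int_EF(\alpha)\varphi(\alpha)e(-n\alpha)\,d\alpha.
\]

Fix $n\in\N$, and for $N\ge n$ let $P(z)=\sum_{j=0}^{N-n}f(n+j)z^j$. The partial sums of $P$ at $e(\alpha)$ have the form
\[
e(-n\alpha)\big(S_f(n+k,\alpha)-S_f(n-1,\alpha)\big),
\]
so $\|P\|_E\le2M$. Lemma \ref{lem:future} gives
\[
\Big|f(n)-\int_E\big(S_f(N,\alpha)-S_f(n-1,\alpha)\big)e(-n\alpha)\varphi(\alpha)\,d\alpha\Big|\le2M\delta.
\]
Letting $N\to\infty$ along the chosen sequence, we obtain
\begin{equation}\label{eq:full}
\Big|f(n)-R(n)+\int_E\sum_{j\ge1}f(n-j)e(-j\alpha)\,\varphi(\alpha)\,d\alpha\Big|\le2M\delta.
\end{equation}

The terms with $j>H$ in this finite sum add up to $\overline{Q(e(\alpha))}$, where
\[
Q(z)=\sum_{j>H}\overline{f(n-j)}\,z^j.
\]
For $k>H$, the $k$th partial sum of $Q$ at $e(\alpha)$ has modulus
\[
|S_f(n-H-1,\alpha)-S_f(n-k-1,\alpha)|,
\]
so $\|Q\|_E\le2M$. By Lemma \ref{lem:past}, these terms contribute at most $2M\delta$ to the integral in \eqref{eq:full}. Hence
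\[
\Big|f(n)-\sum_{j=1}^Hc_jf(n-j)\Big|\le\frac\eps2+|R(n)|.
\]
Finally, Bessel's inequality gives $\sum_n|R(n)|^2\le M^2\|\varphi\|_\infty^2$. Thus $|R(n)|>\eps/2$ for at most $4M^2\|\varphi\|_\infty^2/\eps^2$ values of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Enlarge $V$ so that it contains $0$ and $1$. Apply Proposition \ref{prop:rec} with $\eps$ equal to one third of the least distance between distinct points of $V$. Define $\Gamma:V^H\to V^H$ by
\[
\Gamma(x_1,\ldots,x_H)=(y,x_1,\ldots,x_{H-1}),
\]
where $y$ is a point of $V$ nearest to $\sum_jc_jx_j$, with ties broken by a fixed rule. Let $\mathbf{x}_n=(f(n-1),\ldots,f(n-H))$. Whenever \eqref{eq:rec} holds, $f(n)$ is the unique nearest point, and so $\mathbf{x}_{n+1}=\Gamma(\mathbf{x}_n)$.

Let $L=(\#V)^H$ and $q=L!$. Every orbit of $\Gamma$ enters a cycle of length at most $L$ within $L$ steps, so $\Gamma^{L+q}=\Gamma^L$. Suppose that $n\ge L$ and that \eqref{eq:rec} holds at each of the $L+q$ integers from $n+1-L$ to $n+q$. Then
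\[
\mathbf{x}_{n+q+1}=\Gamma^{L+q}(\mathbf{x}_{n+1-L})=\Gamma^L(\mathbf{x}_{n+1-L})=\mathbf{x}_{n+1},
\]
and hence $f(n+q)=f(n)$. The theorem follows with $K=L+K_0(L+q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\fB(f)$ is the union over $M\in\N$ of the closed sets on which $\sup_x|S_f(x,\alpha)|\le M$. If $|\fB(f)|>0$, then one of these has positive measure, and Theorem \ref{thm:uniform} applies. The converse is \eqref{eq:periodic}.
\end{proof}

\section{The one-sided bounds}\label{sec:one}

The following two results hold for arbitrary $g:\N\to\C$. The first is due to Konyagin, and the second to Plessner and to Marcinkiewicz and Zygmund.

\begin{lemma}[\cite{Kon}]\label{lem:Kon}
The set of $\alpha$ for which the sequence $(\Re S_g(N,\alpha))_{N\in\N}$ is bounded below but not above has measure zero.
\end{lemma}

\begin{lemma}[{\cite[Ch.~XIV, \S4]{Zy}}]\label{lem:Pl}
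If $\Re S_g(N,\alpha)$ converges as $N\to\infty$ for all $\alpha$ in a measurable set $E$, then $\Im S_g(N,\alpha)$ converges for almost all $\alpha\in E$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:onesided}]
Since $f$ may be replaced by $-f$, it suffices to treat the lower limit. Suppose that it exceeds $-\infty$ on a set of positive measure. By Lemma \ref{lem:Kon}, the sequence $\Re S_f(N,\alpha)$ is then bounded at each point of a set $E$ with $|E|>0$.

Let $M_N(\alpha)=\max_{n\le N}|S_f(n,\alpha)|$. Theorem \ref{thm:main} shows that $M_N(\alpha)\to\infty$ almost everywhere. By Egorov's theorem we may shrink $E$, keeping $|E|>0$, so that $m_N=\inf_{\alpha\in E}M_N(\alpha)$ tends to infinity. The numbers $\lambda_n=(1+m_n)^{-1}$ are then nonincreasing and tend to $0$.

By Dirichlet's test, the real part of the series $\sum_n\lambda_nf(n)e(n\alpha)$ converges on $E$. By Lemma \ref{lem:Pl}, the series itself converges at some $\alpha\in E$. Kronecker's lemma gives $\lambda_NS_f(N,\alpha)\to0$, and therefore $\lambda_NM_N(\alpha)\to0$. This is impossible, since $\lambda_NM_N(\alpha)\ge m_N/(1+m_N)$.
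\end{proof}

\section{The estimates for limit periodic functions}\label{sec:lp}

For bounded $w:\N\to\C$ and $\alpha\in\T$ let
\[
\|w\|_\alpha=\sup_{L\ge1}\ \limsup_{n\to\infty}\Big|\sum_{j=1}^Lw(n+j)e(j\alpha)\Big|.
\]
This is a translation invariant seminorm with values in $[0,\infty]$. It is lower semicontinuous under uniform convergence, and $\|\one_d\|_\alpha\le1/\|d\alpha\|$.

A function is \emph{limit periodic} if it is a uniform limit of periodic functions. For such $w$, for $m\in\N$, and for rational $\xi$, let
\[
\cA_mw(n)=\lim_{J\to\infty}\frac1J\sum_{j=1}^Jw(n+jm),\qquad
\widehat w(\xi)=\lim_{J\to\infty}\frac1J\sum_{j=1}^Jw(j)e(-j\xi).
\]
The first limit is uniform in $n$, and consequently
\begin{equation}\label{eq:avg}
\|\cA_mw\|_\alpha\le\|w\|_\alpha.
\end{equation}
Moreover $\cA_mw(n)=\sum_{a=1}^m\widehat w(a/m)e(an/m)$.

From now on $r$ and $s$ denote prime powers greater than $1$. For $r=p^k$ let
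\[
\delta_r=\one_r-\tfrac1p\one_{r/p}=\one_r-\cA_{r/p}\one_r
\qquad\text{and}\qquad
\Delta_r(\alpha)=\min_{\substack{a\in\Z\\(a,r)=1}}|r\alpha-a|.
\]
Note that $\Delta_r\le1$. Since $r\delta_r$ is the Ramanujan sum of modulus $r$, we have $\cA_m\delta_r=\delta_r$ if $r\mid m$, and $\cA_m\delta_r=0$ otherwise.

\begin{lemma}\label{lem:linear}
Let $w=\sum_r\gamma(r)\delta_r$ be a finite sum, and let $\alpha$ be irrational. Then
\[
\sum_r\frac{|\gamma(r)|}{\Delta_r(\alpha)}\ll\|w\|_\alpha+\sum_r|\gamma(r)|.
\]
\end{lemma}

\begin{proof}
For periodic $u$, let $\cG u(n)$ be the Ces\`aro sum of $\sum_{j\ge1}u(n+j)e(j\alpha)$. The operator $\cG$ is linear and commutes with translations, and $\sup_n|\cG u(n)|\le\|u\|_\alpha$.

Let $a_r$ be the integer nearest to $r\alpha$. If $1\le j\le r$ and $r\mid n+j$, then
\[
\cG\one_r(n)=\frac{e(j\alpha)}{1-e(r\alpha)}=\frac{e(-a_rn/r)}{1-e(r\alpha)}+O(1),
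\]
because $|e(j\alpha)-e(ja_r/r)|\le2\pi\|r\alpha\|$ and $|1-e(r\alpha)|\ge4\|r\alpha\|$. For $r=p^k$, the average $\cA_{r/p}$ annihilates $e(-a_rn/r)$ if $p\nmid a_r$ and fixes it otherwise. It follows that
\[
\cG w(n)=\sum_{r:\,(a_r,r)=1}\frac{\gamma(r)e(-a_rn/r)}{1-e(r\alpha)}+O\Big(\sum_r|\gamma(r)|\Big).
\]
When $(a_r,r)=1$ we have $|1-e(r\alpha)|\le2\pi\Delta_r(\alpha)$, so Lemma \ref{lem:sidon} gives the required bound for these terms. For all other $r$ we have $\Delta_r(\alpha)\ge\frac12$.
\end{proof}

The logarithm in Theorem \ref{thm:mult} enters through the next lemma. Its last step is a quantitative form of the dilation argument in Gallagher's zero-one law \cite{Ga}.

\begin{lemma}\label{lem:metric}
For each $E\subset\T$ of positive measure there is $c>0$ with the following property. Let $(b_r)$ be nonnegative and finitely supported, and suppose that $\cE=\sum_r\Lambda(b_r)\ge1$. Then
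\[
Z(\alpha):=\sum_r\frac{b_r}{\Delta_r(\alpha)}\ge c\,\cE
\]
on a subset of $E$ of measure at least $c$.
\end{lemma}

\begin{proof}
If $b_r>\frac12$, then $\Lambda(b_r)\le2b_r\le2b_r/\Delta_r(\alpha)$. So if such terms contribute at least $\cE/3$ to $\cE$, then $Z\ge\cE/6$ everywhere. Otherwise there is $m\in\{2,3\}$ such that the terms with $b_r\le\frac12$ and $(r,m)=1$ contribute at least $\cE/3$. We discard all other terms, which can only decrease $Z$.

For $0<u\le\frac12$ let $U_r(u)=\{\alpha\in\T:\Delta_r(\alpha)\le u\}$, so that $|U_r(u)|\ge u$. Let $Y_r$ equal $\min\{1,b_r/\Delta_r\}$ on $U_r(\frac12)$ and $0$ elsewhere. For $0<\tau\le1$, the set where $Y_r\ge\tau$ is $U_r(\min\{\frac12,b_r/\tau\})$. Integrating over these level sets and using Lemma \ref{lem:overlap}, we find that
\[
\int_\T Y_r\ge\int_0^1\min\Big\{\frac12,\frac{b_r}\tau\Big\}\,d\tau=\frac{\Lambda(2b_r)}2
\qquad\text{and}\qquad
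\int_\T Y_rY_s\le8\int_\T Y_r\int_\T Y_s\quad(r\ne s).
\]
Hence $Y=\sum_rY_r$ has mean $\mu\ge\cE/6\ge\frac16$, and $\int_\T Y^2\le\mu+8\mu^2\le14\mu^2$. By the Paley--Zygmund inequality, $Y\ge\mu/2$ on a set $D$ with $|D|\ge\frac1{56}$. On $D$ we have $Z\ge\cE/12$.

It remains to move part of $D$ into $E$. Multiplication by $m$ preserves measure on $\T$ and is ergodic. By the mean ergodic theorem there is $J$, depending only on $E$, such that for both $m=2$ and $m=3$,
\[
\int_\T\Big|\frac1J\sum_{j=1}^J\one_E(m^j\beta)-|E|\Big|\,d\beta\le\frac{|E|}{112}.
\]
Thus for some $j\le J$, the set of $\beta\in D$ with $m^j\beta\in E$ has measure at least $|E|/112$. Since $(r,m)=1$, we have $\Delta_r(m^j\beta)\le m^j\Delta_r(\beta)$, and so $Z(m^j\beta)\ge3^{-J}\cE/12$ for these $\beta$. By invariance of the measure, $Z\ge3^{-J}\cE/12$ on a subset of $E$ of measure at least $|E|/112$.
\end{proof}

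\section{The multiplicative case}\label{sec:mult}

We now prove Theorem \ref{thm:mult}. It is clear that (ii) implies (i). Given a character $\chi$ modulo $q$ and $t\in\R$, let $g(n)=\chi(n)n^{it}$, and write $f$ as the Dirichlet convolution $g*h$. Then $h$ is multiplicative, and
\[
h(p^k)=f(p^k)-f(p^{k-1})\chi(p)p^{it}.
\]

\subsection{The proof that (iii) implies (ii)}
By \cite[Prop.~2.2]{BPT} there is $C=C(q,t)$ such that $|S_g(x,\beta)|\le C/\|q\beta\|$ for all $x$ and all irrational $\beta$. For irrational $\alpha$ we therefore have
\begin{equation}\label{eq:upper}
|S_f(x,\alpha)|=\Big|\sum_dh(d)S_g(x/d,d\alpha)\Big|\le C\sum_d\frac{|h(d)|}{\|qd\alpha\|}.
\end{equation}
By \eqref{eq:int}, \eqref{eq:Lambda}, and (iii),
\[
\int_\T\sum_d\min\Big\{1,\frac{|h(d)|}{\|qd\alpha\|}\Big\}\,d\alpha\le2\prod_p\Big(1+\sum_{k\ge1}\Lambda(|h(p^k)|)\Big)<\infty.
\]
So the series of minima converges almost everywhere. Wherever it converges, all but finitely many of its terms are less than $1$, and the last series in \eqref{eq:upper} converges as well. This proves (ii).

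\subsection{The proof that (i) implies (iii)}
Choose $M$ and a set $E$ of irrational points, with $|E|>0$, for which \eqref{eq:hyp} holds. Take $\chi$ and $t$ from Theorem \ref{thm:BPT}, so that $\sum_d|h(d)|<\infty$. If $p\mid q$, then $|h(p^k)|=|f(p^k)|\in\{0,1\}$, so these primes contribute only finitely many nonzero terms to the series in (iii). It remains to treat the primes $p\nmid q$.

\smallskip
\emph{Step 1: isolating a finite set of primes.}
Let $f_0(n)=f(n)n^{-it}$ and $h_0(n)=h(n)n^{-it}$. For fixed $j$ we have $(n+j)^{-it}=n^{-it}+o(1)$ as $n\to\infty$, and hence $\|f_0\|_\alpha\le2M$ for $\alpha\in E$. Let $\chi_d(n)=\chi(n/d)$ if $d\mid n$, and $\chi_d(n)=0$ otherwise. Then $f_0=\sum_dh_0(d)\chi_d$ with uniform convergence, so $f_0$ is limit periodic.

Let $\cP$ be a finite set of primes not dividing $q$, and let $\langle\cP\rangle$ be the set of positive integers composed of them. Put $\eta(d)=h_0(d)\overline{\chi(d)}$ and
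\[
v_\cP=\sum_{d\in\langle\cP\rangle}\eta(d)\one_d,\qquad
w_\cP=\sum_{d\text{ coprime to }\cP}h_0(d)\chi_d.
\]
If $(d,qd')=1$, then $\chi_{dd'}=\overline{\chi(d)}\one_d\chi_{d'}$. Therefore $f_0=v_\cP w_\cP$. Also $|v_\cP|\le1$, since $v_\cP(n)=f_0(n')\overline{\chi(n')}$ where $n'$ is the largest divisor of $n$ in $\langle\cP\rangle$.

Let $\xi$ be rational with denominator coprime to $\cP$, and let $m\in\langle\cP\rangle$. The functions $v_\cP(n)$ and $w_\cP(n)e(-n\xi)$ are uniform limits of functions with coprime periods. The Chinese remainder theorem thus gives
\begin{equation}\label{eq:CRT}
\cA_m\big(f_0\,e(-\xi\,\cdot)\big)=\widehat w_\cP(\xi)\,\cA_mv_\cP.
\end{equation}
We have $\|f_0\,e(-\xi\,\cdot)\|_{\alpha+\xi}=\|f_0\|_\alpha$. Moreover $\cA_mv_\cP\to v_\cP$ uniformly as $m$ runs through the powers of $\prod_{p\in\cP}p$. By \eqref{eq:avg} and lower semicontinuity,
\begin{equation}\label{eq:extract}
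|\widehat w_\cP(\xi)|\,\|v_\cP\|_\alpha\le2M\qquad(\alpha\in E+\xi).
\end{equation}

There is always such a $\xi$ with $\widehat w_\cP(\xi)\ne0$. Indeed, $w_\cP(1)=1$, and $w_\cP$ is uniformly within $\frac13$ of a function with some period $m'$ coprime to $\cP$. Hence $\cA_{m'}w_\cP(1)\ne0$, and some $\widehat w_\cP(a/m')$ is nonzero. Taking $\cP$ empty, we obtain in particular a rational $\xi_0$ with $\widehat f_0(\xi_0)\ne0$.

\smallskip
\emph{Step 2: a single prime.}
For $p\nmid q$ and $k\ge1$ let $\gamma(p^k)=\sum_{j\ge k}\eta(p^j)p^{k-j}$. Then $\eta(p^k)=\gamma(p^k)-\gamma(p^{k+1})/p$, and consequently
\begin{equation}\label{eq:vp}
v_{\{p\}}=1+\frac{\gamma(p)}p+\sum_{k\ge1}\gamma(p^k)\delta_{p^k}.
\end{equation}
Since $|\eta(p^k)|=|h(p^k)|$, we also have
\begin{equation}\label{eq:gamma}
\sum_k|\gamma(p^k)|\le2\sum_k|h(p^k)|,\qquad
\sum_k\Lambda(|h(p^k)|)\le2\sum_k\Lambda(|\gamma(p^k)|).
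\end{equation}
By \eqref{eq:extract}, the seminorm $\|v_{\{p\}}\|_\alpha$ is bounded on a rational translate of $E$. By \eqref{eq:avg}, the same is true, uniformly in $N$, for
\[
(\cA_{p^N}-\cA_1)v_{\{p\}}=\sum_{k\le N}\gamma(p^k)\delta_{p^k}.
\]
Lemmas \ref{lem:linear} and \ref{lem:metric} now show that $\sum_{k\le N}\Lambda(|\gamma(p^k)|)$ is bounded in $N$. By \eqref{eq:gamma}, the series $\sum_k\Lambda(|h(p^k)|)$ converges for each $p$.

\smallskip
\emph{Step 3: the large primes.}
Let $y$ exceed both $q$ and the denominator of $\xi_0$, and let $\cP$ be any finite set of primes greater than $y$. Put
\[
\sigma=\sum_{p>y}\sum_{k\ge1}|h(p^k)|\qquad\text{and}\qquad
\cE=\sum_{p\in\cP}\sum_{k\ge1}\Lambda(|h(p^k)|).
\]
Then $\sigma\to0$ as $y\to\infty$, and $\cE$ is finite by Step 2. It suffices to show that, for some $y$, the sum $\cE$ is bounded independently of $\cP$. We may assume that $0<\sigma\le1$ and $\cE\ge3$.

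Taking $m=1$ in \eqref{eq:CRT} and using $|v_\cP|\le1$, we see that $|\widehat w_\cP(\xi_0)|\ge|\widehat f_0(\xi_0)|$. Hence \eqref{eq:extract} gives
\begin{equation}\label{eq:M0}
\|v_\cP\|_\alpha\le M_0:=2M/|\widehat f_0(\xi_0)|\qquad(\alpha\in E+\xi_0).
\end{equation}

Let $\sum^*$ denote a sum over those $d\in\langle\cP\rangle$ with at least two distinct prime factors, and let $v^*=\sum^*\eta(d)\one_d$. The sum of $|\eta(d)|$ over all $d>1$ in $\langle\cP\rangle$ is at most $e^\sigma-1\le2\sigma$. By repeated use of the second inequality in \eqref{eq:Lambda}, it follows that
\[
{\sum}^*|\eta(d)|\le2\sigma\qquad\text{and}\qquad{\sum}^*\Lambda(|\eta(d)|)\le2\sigma\cE.
\]
The first bound shows that, outside a set of measure at most $4\sigma$, every term of $\sum^*|\eta(d)|/\|d\alpha\|$ is at most $1$. The second bound, with \eqref{eq:int} and Markov's inequality, then gives
\begin{equation}\label{eq:vstar}
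\|v^*\|_\alpha\le{\sum}^*\frac{|\eta(d)|}{\|d\alpha\|}\le\sqrt\sigma\,\cE
\end{equation}
outside a set of measure at most $8\sqrt\sigma$.

Now $v_\cP-v^*=1+\sum_{p\in\cP}(v_{\{p\}}-1)$. So for $m\in\langle\cP\rangle$, formula \eqref{eq:vp} gives
\[
(\cA_m-\cA_1)(v_\cP-v^*)=\sum_{r\mid m}\gamma(r)\delta_r.
\]
By \eqref{eq:gamma} we can choose $m$ so that $\sum_{r\mid m}\Lambda(|\gamma(r)|)\ge\cE/3\ge1$.

Let $c$ be the constant of Lemma \ref{lem:metric} for the set $E+\xi_0$. It does not depend on $y$ or $\cP$. If $8\sqrt\sigma<c$, then some point $\alpha\in E+\xi_0$ supplied by that lemma also satisfies \eqref{eq:vstar}. At this point, Lemma \ref{lem:linear} and the bounds \eqref{eq:avg} and \eqref{eq:gamma}--\eqref{eq:vstar} yield
\[
\frac{c\,\cE}3\le\sum_{r\mid m}\frac{|\gamma(r)|}{\Delta_r(\alpha)}\ll M_0+\sqrt\sigma\,\cE+\sigma.
\]
Once $y$ is large enough in terms of $c$ and $h$, the term $\sqrt\sigma\,\cE$ can be absorbed on the left. Then $\cE\ll(M_0+1)/c$ for every $\cP$. This proves (iii) and completes the proof of Theorem \ref{thm:mult}. \qed

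\appendix
\section{The inequalities for Lemmas \ref{lem:linear} and \ref{lem:metric}}

The first inequality is a standard one of Sidon type, and the second is the overlap estimate of Duffin and Schaeffer \cite{DS41}. We include short proofs.

\begin{lemma}\label{lem:sidon}
Let $T(n)=\sum_rb_re(a_rn/r)$ be a finite sum over distinct prime powers $r>1$, with $b_r\in\C$ and $(a_r,r)=1$. Then $\sum_r|b_r|\le5\max_n|T(n)|$.
\end{lemma}

\begin{proof}
Put $b_r=0$ and $a_r=1$ for the missing $r$. The residues of $n$ modulo powers of distinct primes may be chosen independently.

Let $p$ be odd. Once $n$ is fixed modulo $p^{k-1}$, its $p$ lifts modulo $p^k$ rotate the term with $r=p^k$ through all $p$th roots of unity. One lift gives that term real part at least $\frac12|b_{p^k}|$.

Let $p=2$ and $k\ge2$. Once $n$ is fixed modulo $2^{k-2}$, its four lifts modulo $2^k$ give the terms with $r=2^{k-1}$ and $r=2^k$ the sums $(-1)^jb'+i^jb$, where $0\le j\le3$ and $|b|=|b_{2^k}|$. Among their real parts are $\Re b'+|\Re b|$ and $-\Re b'+|\Im b|$, and one of these is at least $\frac12|b|$. We may make this choice for $k=2,4,6,\ldots$ in turn. Alternatively, we may first give the term with $r=2$ a nonnegative real part and then use $k=3,5,7,\ldots$. One of the two procedures gives total real part at least $\frac14\sum_{k\ge2}|b_{2^k}|$.

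Thus $\sum_{r\ne2}|b_r|\le4\max|T|$. Finally $|b_2|\le\max|T|$, since $b_2$ is a Fourier coefficient of $T$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $r\ne s$ and $0<u,u'\le\frac12$. The set of $\alpha\in\T$ with $\Delta_r(\alpha)\le u$ and $\Delta_s(\alpha)\le u'$ has measure at most $8uu'$.
\end{lemma}

\begin{proof}
The two conditions describe arcs of radii $u/r$ and $u'/s$ about reduced fractions $a/r$ and $b/s$. Let $\rho_1$ be the larger radius and $\rho_2$ the smaller. Modulo $1$, each difference $a/r-b/s$ is a nonzero multiple of $1/\operatorname{lcm}(r,s)$, and each such multiple arises from at most $\gcd(r,s)$ pairs. Two arcs can meet only if $\|a/r-b/s\|\le2\rho_1$, so at most $4\rho_1rs$ pairs meet. Each intersection has measure at most $2\rho_2$, and $8\rho_1\rho_2rs=8uu'$.
\end{proof}

\end{document}
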